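\documentclass[aps,pre,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\begin{document}

\title{Separable superintegrable systems: classification at all orders and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superintegrability, anisotropic oscillators, ladder operators, Painlev\'e property}

\begin{abstract}
We classify the superintegrable Hamiltonians with analytic potential $V_1(x_1)+\dots+V_N(x_N)$, for any $N$ and for polynomial integrals of any order. One formula gives the exact number of independent integrals, in both classical and quantum mechanics. The classical maximally superintegrable potentials form two explicit families of algebraic functions. The quantum ones are meromorphic, apart from at most one fixed singular point in each variable. This proves the Painlev\'e conjecture of Marquette and Winternitz in Cartesian coordinates.
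\end{abstract}

\maketitle

\section{I. Introduction}

In this paper we determine all maximally superintegrable systems of the form
\begin{equation}\label{H}
H=\sum_{i=1}^N H_i,\qquad H_i=\tfrac12p_i^2+V_i(x_i),
\end{equation}
where each $V_i$ is analytic on an interval. Rodr\'{\i}guez, Tempesta and Winternitz \cite{RTW} proved that the classical system with
\begin{equation}\label{caged}
V_i=\frac{k_i}{2x_i^2}+\frac{\omega^2}{2}n_i^2x_i^2,\qquad n_i\in\mathbb N,
\end{equation}
has $2N-1$ independent integrals polynomial in the momenta. The quantum case with $N=3$ is treated in \cite{EV}. We replace this sufficient condition by a necessary and sufficient one.

By an integral we mean a polynomial in the momenta, with complex analytic coefficients, that commutes or Poisson commutes with $H$. In quantum mechanics $p_i=-\ii\hbar\partial_i$. The part of highest order in the momenta is the \emph{symbol}. Integrals $F_1,\dots,F_s$ are \emph{independent} if the monomials $F_1^{a_1}\cdots F_s^{a_s}$ are linearly independent, and $\nu(H)$ is the largest such $s$. We shall see that in classical mechanics $\nu(H)$ is also the largest number of functionally independent integrals. The system is maximally superintegrable if $\nu(H)=2N-1$.

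Many examples beyond (\ref{caged}) are known in the plane. Those with a third order integral were classified by Gravel \cite{Gravel}. Higher order integrals have been built from ladder operators \cite{Ma1,Ma2}, from Heisenberg type symmetries \cite{GKNN}, and from angle variables of power potentials \cite{GT}. Marquette, Sajedi and Winternitz \cite{MSW} unified such constructions, listed the one--dimensional ingredients up to order five, and observed that they account for all known examples. Converse results have been obtained order by order. In \cite{YEP}, where the classical doubly exotic systems of order five are found, the list for general order is described as far from complete. For a recent account see \cite{MP}.

Some of the quantum potentials, called exotic, obey nonlinear differential equations. Marquette and Winternitz \cite{MW} conjectured that these equations have the Painlev\'e property at every order. The conjecture rests on orders three to five, and two families were later shown to pass the Painlev\'e test up to order ten \cite{ELW}.

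To state our results, let $D_i$ be the time derivative generated by $H_i$, that is, $\{\cdot,H_i\}$ or $(\ii/\hbar)[H_i,\cdot]$. We say that $H_i$ is of \emph{ladder type} if $D_iK=\lambda_iK$ with $\lambda_i\in\C\setminus\{0\}$ and $K\ne0$. We say that it is of \emph{Heisenberg type} if $D_iM=P(H_i)$ for a nonzero polynomial $P$. Here $K$ and $M$ are polynomials in $p_i$ with coefficients depending on $x_i$. The Heisenberg and conformal types of \cite{MSW} correspond to $\deg P=0$ and $1$.

\stat{Theorem 1}{In classical and in quantum mechanics, no $H_i$ is of both types, and $\lambda_i$ is unique up to a rational factor. Let $\ell$ of the $H_i$ be of ladder type and $h$ of Heisenberg type, and let $d$ be the dimension of the span of the $\lambda_i$ over $\Q$. Then
\begin{equation}\label{count}
\nu(H)=N+\ell-d+\max(h-1,0).
\end{equation}
Thus for $N\ge2$ the system is maximally superintegrable if and only if either all $H_i$ are of ladder type with commensurable $\lambda_i$, or all are of Heisenberg type.}

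\stat{Theorem 2}{A classical Hamiltonian $\frac12p^2+V(x)$ is of ladder type, with $\lambda=-\ii\omega\neq0$, if and only if locally
\begin{equation}\label{L}
\omega(x-c)=\sum_{j=1}^r m_j\sqrt{2(V-e_j)},\qquad m_j\in\mathbb N .
\end{equation}
It is of Heisenberg type if and only if $V$ is constant or locally
\begin{equation}\label{T}
x=q(V)+\sum_{j=1}^r\sum_{m=0}^{m_j}c_{jm}(V-e_j)^{-m-1/2}.
\end{equation}
Here $q$ is a polynomial, $c,c_{jm},e_j$ are complex constants, the $e_j$ are distinct, and the branches of the roots are arbitrary.}

\stat{Theorem 3}{Let a quantum Hamiltonian (\ref{H}) have an integral which is not a polynomial in $H_i$ with coefficients acting only on the other variables. This holds for every $i$ if $N\geq2$ and $H$ is maximally superintegrable. Then one of the following is true.

(i) $V_i$ extends to a meromorphic function on $\C$.

(ii) $V_i$ extends to a meromorphic function on the universal cover of $\C\setminus\{c\}$ for some $c$, and the symbol of every integral is invariant under $(x_i,p_i)\mapsto(2c-x_i,-p_i)$.}

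The invariance in (ii) shows that $c$ is a fixed singularity, as explained at the end of Section V. Theorem 3 is therefore the Painlev\'e property for all solutions of the determining equations, at every order.

The construction of the integrals in Theorem 1 is essentially that of \cite{RTW,Ma1,GKNN,MSW}. What is new is that there are no others. Cases of (\ref{L}) and (\ref{T}) occur in \cite{Gravel,Ma2,GKNN,GT,MSW,YEP}, and classical analogues of spectrum shifting operators were studied in \cite{EKK}. Meromorphy is known for finite--gap potentials \cite{SW} and for many isomonodromic equations \cite{Miwa}. Our proof of Theorem 3 follows the strategy of Domrin \cite{Domrin}, applied to equations of Painlev\'e type in \cite{DSS}: one bounds the growth of formal scattering data and then solves a Fredholm equation. We need a version that covers every ladder or Heisenberg operator and reaches exactly as far as the fixed singularity.

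Section II reduces the problem to one degree of freedom and draws a first consequence from the planar case. Section III treats arbitrary $N$. The classical and quantum potentials are studied in Sections IV and V. We end with some open questions.

\section{II. Reduction to one degree of freedom}

Let $\mathcal A_i$ be the algebra of polynomials in $p_i$ with coefficients analytic in $x_i$. Let $\cF_i\subset\mathcal A_i$ consist of the elements that lie in a finite dimensional $D_i$--invariant subspace. Since $D_i$ is a derivation, $\cF_i$ is an algebra. It is the direct sum of the generalized eigenspaces of $D_i$. Symbols are multiplicative, so none of our algebras has zero divisors. All tensor products below are algebraic.

\subsection{Separation of the first integrals}

\stat{Lemma 1}{Every integral of (\ref{H}) belongs to $\cF_1\otimes\dots\otimes\cF_N$.}

\pf Let $\mathcal S$ be the ring of finite sums of products $f_1(x_1)\cdots f_N(x_N)$. It is closed under differentiation. If all first derivatives of $f$ lie in $\mathcal S$, then so does $f$, by integration along a broken line parallel to the axes.

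Write the integral as $F=\sum F_k$, with $F_k$ homogeneous of degree $k$ in $p$ and the momenta placed on the right. The determining equations have the form
\[
TF_k=G_k,\qquad T=p\cdot\partial_x ,
\]
where $G_k$ is built polynomially from derivatives of the $V_i$ and of the $F_j$ with $j>k$. Assume inductively that these $F_j$ lie in $\mathcal S[p]$. Then $G_k\in\mathcal S[p]$.

For a constant vector $v$ put $S=v\cdot\partial_p$ and $U=v\cdot\partial_x$. Then $[S,T]=U$, and $U$ commutes with $S$ and $T$. Hence
\[
j\,U^{k+2-j}S^{j-1}F_k=U^{k+1-j}S^jG_k-TU^{k+1-j}S^jF_k .
\]
Starting from $S^{k+1}F_k=0$ and descending to $j=1$, we get $U^{k+1}F_k\in\mathcal S[p]$. As $v$ is arbitrary, all $x$--derivatives of $F_k$ of order $k+1$ lie in $\mathcal S[p]$. So does $F_k$, and thus $F\in\bigotimes\mathcal A_i$.

Now fix $i$ and write $F=\sum a_j\otimes b_j$, with $a_j\in\mathcal A_i$ and with linearly independent $b_j$ in the remaining variables. Conservation of $F$ reads
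\[
\sum_j D_ia_j\otimes b_j=-\sum_j a_j\otimes\sum_{l\ne i}D_lb_j .
\]
Applying linear functionals dual to the $b_j$, we see that the span of the $a_j$ is $D_i$--invariant. This holds for each $i$, which proves the lemma. \epf

Let us drop the index $i$. Denote by $*$ the substitution $p\mapsto-p$ in the classical case and the formal transpose in the quantum case. Then $H^*=H$ and $D(K^*)=-(DK)^*$. We shall use four facts.

(A) An eigenvector of $D$ has a constant leading coefficient, as the highest order term of $DK=\lambda K$ shows. So the elements of order at most $n$ in one eigenspace span at most $n+1$ dimensions.

(B) If $DK=0$ and $K^*=K$, then $K$ has even order. Subtracting multiples of powers of $H$ shows that $K\in\C[H]$. In particular, $K^*K$ is a nonzero polynomial in $H$ for every eigenvector $K$. The eigenvalues of $D$ form an additive group $\Lambda$.

(C) If $D$ is not diagonalizable on $\cF$, then $H$ is of Heisenberg type. Indeed, if $(D-\lambda)G=K\ne0$ and $DK=\lambda K$, then $D(K^*G)=K^*K$.

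(D) The equation $DK=\lambda K+P(H)$ gives the coefficients of $K$, from the highest down, by quadratures. So $K$ continues analytically along every path along which $V$ does. The type therefore depends only on a germ of $V$, and we may work in small complex discs.

\subsection{Additional integrals: the planar case}

Suppose that $D_jM_j=P_j(H_j)\neq0$ for $j=1,\dots,h$. Then
\begin{equation}\label{Y}
Y_j=P_1(H_1)M_j-P_j(H_j)M_1,\qquad j=2,\dots,h,
\end{equation}
are integrals. Let $Z_1,\dots,Z_s$ be joint eigenvectors of $D_1,\dots,D_N$ whose vectors of eigenvalues are linearly independent over $\Q$. We claim that
\begin{equation}\label{list}
Z_1,\dots,Z_s,\quad Y_2,\dots,Y_h,\quad H_1,\dots,H_N
\end{equation}
are independent.

Monomials with different exponents of the $Z$'s lie in different joint generalized eigenspaces. It is thus enough to exclude a relation $\sum_bY^bq_b(H_1,\dots,H_N)=0$. For $j,l\ge2$ we have $D_jY_l=\delta_{jl}P_1(H_1)P_j(H_j)$. Choose a multi--index $b$ of maximal length with $q_b\neq0$, and apply $\prod_{j\geq2} D_j^{b_j}$. This gives $b!\prod_j(P_1P_j)^{b_j}q_b=0$, a contradiction.

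\stat{Lemma 2}{The group $\Lambda$ has rank at most one, and $\Lambda=\{0\}$ if $H$ is of Heisenberg type.}

\pf Consider the planar system made of two copies of $H$. The symbol of any of its integrals is conserved by free motion, so it is a homogeneous polynomial in $p_1$, $p_2$ and $x_1p_2-x_2p_1$ \cite{PW}. The integrals of order at most $n$ therefore span $O(n^3)$ dimensions. Hence no four integrals are independent.

A ladder operator $K$ gives an integral $Z=K\otimes K^*$ with eigenvalues $(\lambda,-\lambda)$. Two incommensurable values of $\lambda$ would give four independent integrals $Z_1,Z_2,H_1,H_2$. If $H$ were of both types, $Z,Y_2,H_1,H_2$ would be four independent integrals. \epf

\section{III. The general case}

We now prove (\ref{count}). For each $H_i$ of ladder type choose $K_i$ and $\lambda_i$. The integer vectors $m$ with $\sum m_i\lambda_i=0$ form a lattice of rank $\ell-d$. Each gives an integral
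\begin{equation}\label{Z}
Z_m=\prod_{m_i>0}K_i^{m_i}\prod_{m_i<0}(K_i^*)^{-m_i}.
\end{equation}
With $m$ running over a basis of the lattice, the list (\ref{list}) contains as many independent integrals as (\ref{count}) asserts.

In the classical case these integrals are also functionally independent. The vector fields $D_i$ annihilate all $H_j$, whose differentials are independent. The matrix with entries $D_iZ_m=m_i\lambda_iZ_m$ and $D_iY_j$ has full rank at a generic point, because the two types occupy disjoint sets of indices. Conversely, functionally independent integrals are independent in our sense.

For the upper bound, let $F_1,\dots,F_s$ be independent integrals. By Lemma 1 they lie in $\bigotimes U_i$, where $U_i\subset\cF_i$ is finite dimensional, $D_i$--invariant and contains $1$. Let $U_i^n$ be the span of the products of $n$ elements of $U_i$. Its elements have order $O(n)$. The monomials of degree at most $n$ in $F_1,\dots,F_s$ lie in the kernel of $\sum D_i$ on $\bigotimes U_i^n$. We estimate the dimension of this kernel.

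If $H_i$ is not of Heisenberg type, $D_i$ is diagonalizable on $U_i^n$ by (C), and its eigenspaces have dimension $O(n)$ by (A). By Lemma 2 the eigenvalues are of the form $m_i\mu_i$ with $m_i\in\Z$ and $|m_i|=O(n)$. Here $\mu_i$ is a fixed nonzero rational multiple of $\lambda_i$ for ladder type, and the only eigenvalue is zero otherwise. There are $O(n^{\ell-d})$ solutions of $\sum m_i\mu_i=0$. So the kernel on the product of these $N-h$ factors has dimension $O(n^{N-h+\ell-d})$.

If $H_i$ is of Heisenberg type, Lemma 2 and the Leibniz rule show that $D_i$ is nilpotent on $U_i^n$, of index $O(n)$. By (A) it has $O(n)$ Jordan blocks, so $\dim U_i^n=O(n^2)$. If $J$ is a single nilpotent Jordan block and $D'$ acts on a space $W$, an element of the kernel of $J\otimes1+1\otimes D'$ is determined by one component in $W$. For $h\ge1$ the kernel on the product of these $h$ factors therefore has dimension $O(n\cdot n^{2(h-1)})$.

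The two groups of factors give the semisimple and nilpotent parts of $\sum D_i$. Its kernel is thus the tensor product of the two kernels, and has dimension $O(n^{N+\ell-d+\max(h-1,0)})$. The number of monomials grows like $n^s$, so (\ref{count}) follows. Finally, $\ell+h\le N$, and $d\ge1$ whenever $\ell\ge1$. For $N\ge2$ the value $2N-1$ is therefore attained only if $\ell=N$ and $d=1$, or if $h=N$. Theorem 1 is proved.

\section{IV. The classical potentials}

Here $D=p\,\partial_x-V'\partial_p$. A constant potential is of Heisenberg type, since $D(xp)=2(H-V)$. From now on $V$ is not constant.

\subsection{Ladder type}

If $s(x)^2=2(V-e)$, then $V'=ss'$, and so
\begin{equation}\label{factor}
D(p\mp\ii s)=\mp\ii s'\,(p\mp\ii s),\qquad (p-\ii s)(p+\ii s)=2(H-e).
\end{equation}
Given (\ref{L}), put $s_j=\sqrt{2(V-e_j)}$ and
\begin{equation}\label{K0}
K_0=\prod_j(p-\ii s_j)^{m_j}.
\end{equation}
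Then $DK_0=-\ii\omega K_0$.

Conversely, let $DK=\lambda K$. By (A) we may take $K$ monic in $p$, and by (B) it divides a polynomial in $H$. Work in a disc where $V$ avoids the roots $e_j$ of this polynomial. Unique factorization shows that $K$ is a product of factors $p\pm\ii s_j$. Pairing opposite factors and choosing the signs of the $s_j$ suitably, we obtain
\[
K=q(H)\prod_j(p-\ii s_j)^{m_j}.
\]
By (\ref{factor}), $\lambda=-\ii\sum m_js_j'$. For $\lambda\neq0$, integration gives (\ref{L}).

This argument also describes all the integrals. The functions $1$ and $\sqrt{v-e_j}$ of $v$ are linearly independent, as their monodromy shows. So if we normalize (\ref{L}) by $\gcd(m_j)=1$, every eigenvector of $D$ is a polynomial in $H$ times a power of $K_0$ or of $K_0^*$. By Lemma 1, when all $H_i$ are of ladder type, every integral is a combination of the corresponding products (\ref{Z}) with coefficients in $\C[H_1,\dots,H_N]$.

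For (\ref{caged}) with $k_i\neq0$ we have $s_{1,2}=n_i\omega x_i\pm\sqrt{k_i}/x_i$, and
\[
K_0=p_i^2+\frac{k_i}{x_i^2}-n_i^2\omega^2x_i^2-2\ii n_i\omega x_ip_i .
\]
These are the factors obtained by reduction in \cite{RTW}. Thus for nonzero $k_i$ they yield every polynomial integral of that system.

The family (\ref{L}) contains confining potentials that are analytic on the whole line and have any number of parameters. Take $\omega>0$, real $a_j\ne0$ and positive integers with $m_0>m_1+\dots+m_r$, and put
\[
V=\frac{s^2}{2},\qquad \omega x=m_0s+\sum_{j=1}^rm_j\sqrt{s^2+a_j^2},\qquad s\in\mathbb R .
\]
The map $s\mapsto x$ is an analytic diffeomorphism of $\mathbb R$.

\subsection{Heisenberg type}

Let $DM=P(H)$. Replacing $M$ by $(M-M^*)/2$, we may assume that it is odd in $p$. Use $v=V(x)$ as a local coordinate, with inverse $x=X(v)$. Then $M=p\,b(v,E)$, where $b$ is a polynomial in $E=H$. The equation becomes
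\begin{equation}\label{beq}
2(E-v)\,\partial_vb-b=P(E)X'(v).
\end{equation}
Expanding $b=\sum b_k(v)(E-v)^k$, with $b_{-1}=0$, we find
\[
(2k+1)b_k=2b_{k-1}'-P^{(k)}(v)X'/k!\,.
\]
Choose $n>\max(\deg P,\deg_Eb)$. Then $b_n=0$ is a linear homogeneous equation of order $n$ for $X'$, whose leading coefficient is a nonzero multiple of $P(v)$. Any function $X'$ for which (\ref{beq}) has a solution of degree less than $n$ satisfies this equation. We exhibit $n$ such functions.

For $P=1$ and $X'=v^j$ the recursion gives a polynomial $b$ of degree $j$ in $E$. Multiplying $b$ by $P(E)$, we obtain the solutions $X'=v^j$ with $j<n-\deg P$. Next, (\ref{beq}) is satisfied by
\[
X'=(v-e)^{-3/2},\qquad b=-\frac{P(E)}{E-e}\,(v-e)^{-1/2},
\]
and by the $m$--th derivatives of this pair with respect to $e$. The resulting $b$ is a polynomial of degree less than $\deg P$ when $e$ is a root of $P$ of multiplicity greater than $m$. This gives $\deg P$ further solutions $(v-e)^{-m-3/2}$.

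These $n$ functions are linearly independent. So $X'$ is a combination of them, which is (\ref{T}). Conversely, given (\ref{T}), the same formulas produce $M$ with $P=\prod(E-e_j)^{m_j+1}$. Theorem 2 is proved.

\subsection{Rational potentials}

We obtain a converse to the theorem of \cite{RTW}. It is related to the description of rational isochronous potentials in \cite{CV}.

\stat{Corollary}{Let $N\ge2$ and let the $V_i$ be rational. Up to translations and additive constants, the classical system (\ref{H}) is maximally superintegrable if and only if either it is (\ref{caged}) with $\omega\in\C\setminus\{0\}$, or each $V_i$ equals $a_ix_i$ or $k_i/x_i^2$.}

\pf The listed potentials are constant or satisfy (\ref{L}) or (\ref{T}), so Theorem 1 applies. For the converse, let $V$ be nonconstant and let $r$ radicals actually occur in (\ref{L}) or (\ref{T}). Continuation changes their signs independently. So the inverse function of $V$ has exactly $2^r$ branches.

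In case (\ref{L}), at least half of the branches grow like $v^{1/2}$ as $v\to\infty$. Then $V$ has a double pole at infinity, and exactly two branches are unbounded. Hence either $r=1$, which is the harmonic oscillator, or $r=2$ and $m_1=m_2$. In the second case $s_1+s_2$ is proportional to $x-c$, and $s_1-s_2$ to $1/(x-c)$. This gives a term of the form (\ref{caged}).

In case (\ref{T}), $r=0$ forces $V$ to be linear. If $r\ge1$, all branches tend to infinity as $v\to e_j$. So $V(\infty)=e_j$, which forces $r=1$, and $1/(V-e_1)$ is a quadratic polynomial. It is a perfect square, since the inverse function has no finite branch point other than $e_1$. \epf

\section{V. The quantum potentials}

Put $L=2H_i/\hbar^2=-\partial^2+u(x)$, and assume $\cF\ne\C[L]$. By Lemma 1 this follows from the hypothesis of Theorem 3. If $H$ is maximally superintegrable and $N\geq2$, that hypothesis holds because one of the integrals (\ref{Y}), (\ref{Z}) does not commute with $H_i$.

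By (B) and (C) there is an operator $K$ of one of the following kinds, with $\lambda$ and $P$ suitably rescaled:
\begin{align*}
\text{(a)}&\quad [L,K]=\lambda K,\quad \lambda\ne0,\quad K=\partial^n+\kappa\,\partial^{n-1}+\cdots;\\
\text{(b)}&\quad [L,K]=P(L),\quad K^*=-K\neq0,\quad K=\beta\,\partial^{2g+1}+\cdots.
\end{align*}
In (b) we allow $P=0$, which is the finite--gap case. The leading terms give $\kappa'=-\lambda/2$ in (a). In (b) they give $P(L)=-2\beta'\partial^{2g+2}+\cdots$, so $\beta'$ is constant.

Write $K=\sum(a_j+b_j\partial)(-L)^j$. On solutions of $L\psi=-k^2\psi$ the operator $K$ acts as $a+b\partial$, where $a$ and $b$ are polynomials in $k^2$. In all cases
\[
b=\beta(x)k^{2g}+\cdots,
\]
provided that in (a) we put $\beta=1$ if $n=2g+1$, and $\beta=\kappa$ if $n=2g+2$. Thus $\beta$ is a nonzero polynomial of degree at most one. Let $c$ be its zero, with $c=\infty$ if $\beta$ is constant.

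Both conditions are explicit differential equations. In case (b), computing $(L+k^2)(a\psi+b\psi')$ gives $a'=-b''/2$ and
\[
\tfrac12b'''-2(u+k^2)b'-u'b=P(-k^2).
\]
In case (a), $\ker K$ is $L$--invariant. An invariant flag gives a factorization $K=(\partial-f_n)\cdots(\partial-f_1)$ into Darboux transformations. So $u=f_1'+f_1^2+e_1$, where the $f_j$ solve the periodic dressing chain of Veselov and Shabat \cite{VS}:
\[
f_j'+f_{j+1}'=f_j^2-f_{j+1}^2+e_j-e_{j+1},\qquad f_{n+1}=f_1,\quad e_{n+1}=e_1-\lambda .
\]
These equations describe the quantum potentials of Theorem 1. We now study their singularities.

\subsection{Continuation of the potential}

Let $u$ be any function holomorphic near $x=0$. The equation $L\psi=-k^2\psi$ has a unique formal solution $\psi=e^{kx}\sum_{n\geq0}\psi_n(x)k^{-n}$ with
\begin{equation}\label{rec}
\psi_0=1,\qquad 2\psi_{n+1}'=u\psi_n-\psi_n'',\qquad \psi_{n+1}(0)=0 .
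\end{equation}
Put $m=\psi'/\psi$, and write $m(0,k)=k+y$ with $y=\sum_{n\ge1}y_nk^{-n}$. Then $y_n=\psi_n'(0)$. Let $\rho$ be the radius of convergence of
\[
\phi(t)=-\sum_{n\ge1}y_n\frac{(-t)^n}{n!}.
\]
Up to normalization, $\phi'$ is Simon's $A$--amplitude \cite{Simon}, or the response function of the wave equation \cite{AMR}. The next proof is a holomorphic form of the Gel'fand--Levitan method \cite{GL}.

\stat{Lemma 3}{We have $\rho>0$, and $u$ extends meromorphically to the disc $|x|<\rho/2$.}

\pf Let $B$ and $w$ be the solutions of $f_{xx}-f_{tt}=u(x)f$ near the origin with
\[
B(x,0)=0,\qquad w(0,t)=0,\qquad B(x,x)=-w(x,x)=\frac12\int_0^xu .
\]
Use the coordinates $\xi=x+t$ and $\eta=\pm(x-t)$, with the upper sign for $B$. Each problem is equivalent to
\[
f(\xi,\eta)=f_0(\xi)-f_0(\eta)\pm\frac14\int_\eta^\xi d\xi'\int_0^\eta d\eta'\,uf ,
\]
where $f_0$ is the value prescribed on $\eta=0$. By contraction in a small bidisc, each has a unique holomorphic solution.

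The functions $(-1)^n\partial_t^{n-1}w|_{t=x}$, $n\geq1$, satisfy (\ref{rec}), so they equal $\psi_n$. It follows that $\phi'(t)=-w_x(0,t)$. In particular $\rho>0$.

For small real $x,t\ge0$ define
\[
\Phi(x,t)=\tfrac12\bigl[\phi(|x-t|)-\phi(x+t)\bigr],\qquad
(\mathcal Tf)(x)=f(x)+\int_0^xB(x,s)f(s)\,ds ,
\]
and let $R=\mathcal T\Phi(\cdot,t)$. Two integrations by parts give $(\mathcal Tf)''-u\mathcal Tf=\mathcal T(f'')$ whenever $f(0)=0$. If we approximate $\phi(|\cdot|)$ uniformly by smooth even functions, $\Phi$ becomes a limit of smooth solutions of $f_{xx}=f_{tt}$ that vanish at $x=0$. Hence $R_{xx}-R_{tt}=uR$ in the sense of distributions.

The function $R$ is continuous. On each of the sectors $t\ge x$ and $t\le x$ it is the restriction of a function holomorphic near the origin. In the first sector $R(0,t)=0$ and $R_x(0,t)=-\phi'(t)$, so $R=w$ by uniqueness for the Cauchy problem. In the second sector we then have $R(x,x)=-B(x,x)$ and $R(x,0)=0$, so $R=-B$.

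In terms of $B_x(\tau):=B(x,x\tau)$, $0\le\tau\le1$, the identity $R=-B$ reads
\begin{gather*}
B_x(\tau)+x\int_0^1B_x(\tau')\,\Phi_x(\tau',\tau)\,d\tau'=-\Phi_x(1,\tau),\\
\Phi_x(\tau',\tau):=\tfrac12\bigl[\phi(x|\tau-\tau'|)-\phi(x(\tau+\tau'))\bigr].
\end{gather*}
The integral operator is compact on $C[0,1]$. It depends holomorphically on $x$ for $|x|<\rho/2$, and vanishes at $x=0$. By the analytic Fredholm theorem, the solution is meromorphic in this disc. So is $2B_x(1)$, which equals $\int_0^xu$ for small $x>0$. \epf

\subsection{Growth of the coefficients}

\stat{Lemma 4}{If $L$ admits an operator (a) or (b) with $c\ne0$, then $\rho\ge2|c|$.}

\pf We first derive an equation for $y$. Any formal solution of $(L+k^2)f=0$ that is $e^{kx}$ times a Laurent series in $1/k$ has the form $C(k)\psi$. Put $\sigma=K\psi/\psi=a+bm$.

In case (a), $K\psi=C(k)\psi(x,\tilde k)$ with $\tilde k=k(1-\lambda k^{-2})^{1/2}$. In case (b), $(L+k^2)\partial_k\psi=-2k\psi$ gives
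\[
K\psi=C(k)\psi-\frac{P(-k^2)}{2k}\,\partial_k\psi .
\]
In both cases it follows that $\partial_x\sigma=\Omega\,\Delta m$, where
\begin{align*}
\text{(a)}&\quad \Omega=-\frac{\lambda\sigma}{2k},\qquad \Delta f=-\frac{2k}{\lambda}\bigl(f(\tilde k)-f(k)\bigr);\\
\text{(b)}&\quad \Omega=-\frac{P(-k^2)}{2k},\qquad \Delta f=\partial_kf .
\end{align*}
In case (b) we set $\lambda=0$ in what follows. Using $m'=u+k^2-m^2$, we obtain at $x=0$
\[
a'+kb'+ub+(b'-2kb)y-by^2=(\Omega_0+\Omega_1y)(\Delta k+\Delta y).
\]
Here $\Omega_0$ and $\Omega_1$ are Laurent polynomials in $k$, and $\Delta k=1+O(k^{-2})$ is convergent. The leading terms of $K$ show in every case that
\[
\Omega_0=\beta'k^{2g+1}+O(k^{2g}),\qquad \Omega_1=O(k^{2g-1}).
\]
Divide by $-2\beta(0)k^{2g+1}$ and put $\zeta=1/k$. This gives
\begin{equation}\label{yeq}
y=f_0+\gamma\Delta y+\zeta\,(f_1y+f_2y^2+f_3\Delta y+f_4\,y\Delta y),\qquad |\gamma|=\frac1{2|c|},
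\end{equation}
where $f_0,\dots,f_4$ are convergent power series in $\zeta$.

Suppose that $\rho<2|c|$. Since $\rho>0$, we can choose $r$ with $\rho<r<\min(2\rho,2|c|)$. For a series $f$ in $\zeta$, let $[f]_n$ be $r^n/n!$ times the modulus of its $n$--th coefficient, and put
\[
|f|_n=\max_{j\le n}[f]_j,\qquad \|f\|=\sum_n2^{-n}[f]_n .
\]
Then $\|y\|<\infty$ because $r/2<\rho$. For the convergent series $f_i$, the numbers $\|f_i\|$ and $\sup_n|f_i|_n$ are finite. Since $\binom nj\ge2^{\min(j,n-j)}$, we have
\begin{equation}\label{prod}
|f\tilde f|_n\le\|f\|\,|\tilde f|_n+\|\tilde f\|\,|f|_n,\qquad \|f\tilde f\|\le\|f\|\,\|\tilde f\|,\qquad [\zeta f]_n=\frac rn[f]_{n-1}.
\end{equation}
Next, in terms of Pochhammer symbols,
\[
\Delta\zeta^l=-\sum_{j\ge1}\frac{2(l/2)_j}{j!}\,\lambda^{j-1}\zeta^{l+2j-1}.
\]
Let $l\ge1$ and $n=l+2j-1$. Then $2(l/2)_j\le(l+1)_j$ and $n!/l!\ge(l+1)_j(n/2)^{j-1}$. Therefore
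\begin{equation}\label{delta}
[\Delta y]_n\le r\,e^{2|\lambda|r^2/n}\,|y|_{n-1}.
\end{equation}
In particular $\|\Delta y\|<\infty$. Inserting (\ref{prod}) and (\ref{delta}) in (\ref{yeq}), we find a constant $C$ such that
\[
[y]_n\le C+\Bigl(|\gamma|\,r\,e^{2|\lambda|r^2/n}+\frac Cn\Bigr)|y|_{n-1}.
\]
The factor in parentheses tends to $|\gamma|r<1$. So $[y]_n$ is bounded and $\rho\ge r$, a contradiction. \epf

The origin was an arbitrary regular point. By Lemmas 3 and 4, $u$ extends meromorphically from any regular point $x_0$ to the disc $|x-x_0|<|c-x_0|$. If $c=\infty$, this is alternative (i) of Theorem 3.

Otherwise, consider a path at distance at least $\delta>0$ from $c$. By (D), the operator $K$ continues together with $u$, with the same $\beta$, along paths that avoid the poles. Each germ of $u$ reached along our path has regular points arbitrarily close to its centre, so it extends to a disc of radius $\delta/2$. The whole path is therefore covered in finitely many steps. By the monodromy theorem, $u$ is meromorphic on the universal cover of $\C\setminus\{c\}$.

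\subsection{The singular point is fixed}

Assume that $u$ does not extend meromorphically to $\C$. Then every operator (a) or (b) has a finite $c$. In particular $P\neq0$ in (b), so the commutant of $L$ is $\C[L]$. Moreover, all these operators have the same $c$. Indeed, two values $c\neq c'$ would give discs of radius at least $|c-c'|/2$ at every regular point, and hence continuation to all of $\C$.

We show that every $G\in\cF$ has a symbol invariant under $(x,p)\mapsto(2c-x,-p)$. For Heisenberg type take $K$ as in (b), and put $M=K$. For ladder type use Lemma 2 to choose $K$ as in (a) so that the eigenvalues occurring in $G$ lie in $\Z\lambda$. Then $n=2g+2$, and we put $M=K-(-L)^{g+1}$.

In both cases $LM-M(L+\lambda)\in\C[L]$. So the algebra $\mathcal R$ generated by $L$ and $M$ is spanned by the products $M^jL^l$. Their symbols are multiples of
\[
(x-c)^jp^{(2g+1)j+2l},
\]
which are invariant and linearly independent. Thus every element of $\mathcal R$ has an invariant symbol. It now suffices to find a nonzero $G'\in\mathcal R$ with $GG'\in\mathcal R$.

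For Heisenberg type, $G$ is annihilated by a power of $\mathrm{ad}_L$. If $\mathrm{ad}_L^{\,j+1}G=0$, then $\mathrm{ad}_L^{\,j}G=q(L)$ for a polynomial $q$. Hence $j!\,GP(L)^j-M^jq(L)$ is annihilated by $\mathrm{ad}_L^{\,j}$. By induction on $j$, a power of $P(L)$ serves as $G'$.

For ladder type, write $G=\sum_{|j|\le J}G_j$ with $[L,G_j]=j\lambda G_j$. The operator $G_jK^J(K^*)^{j+J}$ commutes with $L$, so it is a polynomial in $L$. Therefore $G_jK^Jq_j(L)\in\mathcal R$, where $q_j(L)=(K^*)^{j+J}K^{j+J}\neq0$. We take $G'=K^J\prod q_j(L)$.

Finally, choose in each $\cF_l$ a basis with linearly independent symbols. By Lemma 1, the symbol of any integral is then a combination of products of symbols of elements of the $\cF_l$. So it is invariant too. Theorem 3 is proved.

The point $c$ is the zero of the coefficient $\beta$, and does not depend on the initial values of $u$. It can also be read off from the integrals. Symbols of integrals are polynomials in $x_i$, and two different reflections generate a translation. So a symbol that depends on $x_i$, or is not even in $p_i$, is compatible with at most one $c$. A planar system with $\nu(H)=3$ always has such an integral. Otherwise all symbols would be polynomials in $p_1,p_2$, and the integrals of order at most $n$ would span only $O(n^2)$ dimensions.

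\section{VI. Open problems}

The Painlev\'e conjecture has a counterpart for potentials that separate in polar coordinates \cite{ELW}, and we have not proved it. The Hamiltonian is then not a sum of commuting one--dimensional terms, and the natural ladder operators shift the square root of the angular operator \cite{MP}. Lemma 3 applies to the angular potential without change, but Lemmas 1 and 4 need substitutes. The same question arises for parabolic and elliptic coordinates and for spaces of constant curvature.

Our quantum results concern differential operators and do not address self--adjoint realizations. It would be useful to know which of the potentials of Section V are real and free of poles on a line or a half--line, and which of the algebraic potentials of Theorem 2 are their limits as $\hbar\to0$.

\begin{thebibliography}{99}
\bibitem{RTW} M. A. Rodr\'{\i}guez, P. Tempesta and P. Winternitz, \emph{Reduction of superintegrable systems: the anisotropic harmonic oscillator}, Phys. Rev. E \textbf{78}, 046608 (2008).
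\bibitem{EV} N. W. Evans and P. E. Verrier, J. Math. Phys. \textbf{49}, 092902 (2008).
\bibitem{Gravel} S. Gravel, J. Math. Phys. \textbf{45}, 1003 (2004).
\bibitem{Ma1} I. Marquette, \emph{Construction of classical superintegrable systems with higher order integrals of motion from ladder operators}, arXiv:1002.3118.
\bibitem{Ma2} I. Marquette, \emph{Classical ladder operators, polynomial Poisson algebras and classification of superintegrable systems}, arXiv:1109.4471.
\bibitem{GKNN} F. G\"ung\"or, \c{S}. Kuru, J. Negro and L. M. Nieto, \emph{Heisenberg-type higher order symmetries of superintegrable systems separable in cartesian coordinates}, arXiv:1411.6216.
\bibitem{GT} Yu. A. Grigoriev and A. V. Tsiganov, \emph{On superintegrable systems separable in Cartesian coordinates}, arXiv:1712.07321.
\bibitem{MSW} I. Marquette, M. Sajedi and P. Winternitz, \emph{Two-dimensional superintegrable systems from operator algebras in one dimension}, arXiv:1810.05793.
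\bibitem{YEP} \.{I}. Yurdu\c{s}en, A. M. Escobar-Ruiz and I. Palma y Meza Montoya, SIGMA \textbf{18}, 039 (2022), arXiv:2112.01735.
\bibitem{MP} I. Marquette and A. J. L. Parr, \emph{Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI}, arXiv:2611.17117.
\bibitem{MW} I. Marquette and P. Winternitz, \emph{Higher order quantum superintegrability: a new ``Painlev\'e conjecture''}, arXiv:1903.02421.
\bibitem{ELW} A. M. Escobar-Ruiz, R. Linares and P. Winternitz, \emph{New infinite families of $N$th-order superintegrable systems separating in Cartesian coordinates}, arXiv:2004.12173.
\bibitem{EKK} V. M. Eleonskii, V. G. Korolev and N. E. Kulagin, JETP Lett. \textbf{65}, 889 (1997).
\bibitem{SW} G. Segal and G. Wilson, Publ. Math. IH\'ES \textbf{61}, 5 (1985).
\bibitem{Miwa} T. Miwa, Publ. RIMS \textbf{17}, 703 (1981).
\bibitem{Domrin} A. V. Domrin, \emph{Meromorphic extension of solutions of soliton equations}, Izv. Math. \textbf{74}, 461 (2010).
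\bibitem{DSS} A. V. Domrin, M. A. Shumkin and B. I. Suleimanov, \emph{Meromorphy of solutions for a wide class of ordinary differential equations of Painlev\'e type}, arXiv:2110.09858.
\bibitem{PW} S. Post and P. Winternitz, J. Phys. A \textbf{48}, 405201 (2015).
\bibitem{CV} O. A. Chalykh and A. P. Veselov, \emph{A remark on rational isochronous potentials}, arXiv:math-ph/0409062.
\bibitem{VS} A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. \textbf{27}, 81 (1993).
\bibitem{Simon} B. Simon, Ann. of Math. \textbf{150}, 1029 (1999).
\bibitem{AMR} S. Avdonin, V. Mikhaylov and A. Rybkin, Commun. Math. Phys. \textbf{275}, 791 (2007).
\bibitem{GL} I. M. Gel'fand and B. M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15}, 309 (1951).
\end{thebibliography}

\end{document}
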